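\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dd}{\mathrm{d}}

\title[Isotrivial varieties of minimal rational tangents]{Rigidity and non-rigidity of isotrivial varieties of minimal rational tangents}
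\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangent directions of minimal rational curves on a uniruled projective manifold form a field of cones. It is called isotrivial if its general member is projectively equivalent to a fixed variety $Z$. We settle two problems left open by Fu and Hwang. First, if $Z$ is any smooth complete intersection of positive dimension, then the field of cones is flat. Second, the absence of symmetries of $Z$ forces neither flatness nor local homogeneity: every projective manifold without vector fields, embedded by a high power of an ample line bundle, is the model of a counterexample. Both results come from one linear system for the structure functions of an adapted frame.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results.}
We work over $\C$. Let $X$ be a uniruled projective manifold of dimension $n$. A \emph{family of minimal rational curves} on $X$ is an irreducible component $\KK$ of the space of rational curves whose members through a general point $x$ form a non-empty projective variety. The tangent directions of these members at $x$ sweep out the \emph{variety of minimal rational tangents} (VMRT) $\CC_x\subset\PP T_xX$. The field of cones $x\mapsto\CC_x$ is the \emph{VMRT-structure} of $\KK$.

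Throughout, $V$ is a vector space of dimension $n$, and $Z\subset\PP V$ is a smooth connected subvariety of dimension $p$, with $0<p<n-1$, that lies in no hyperplane. A VMRT-structure is \emph{$Z$-isotrivial} if $\CC_x$ is projectively equivalent to $Z$ for general $x$. It is \emph{flat} if near a general point it is equivalent to the translation invariant structure $V\times Z\subset\PP TV$. It is \emph{locally homogeneous} if the local vector fields preserving it span the tangent space at some point. Flat structures are locally homogeneous.

Fu and Hwang asked whether an isotrivial VMRT-structure must be locally homogeneous or flat \cite[Question 1.4]{FH}. They gave counterexamples in which $Z$ has continuous automorphisms, and they proved flatness for three classes of complete intersections. They left open whether flatness holds for all complete intersections, and whether there is any counterexample in which $Z$ has no continuous automorphisms. We answer both questions.

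\begin{theorem}\label{thm:main}
Let $Z\subset\PP V$ be a smooth complete intersection. Then every $Z$-isotrivial VMRT-structure is flat. If $Z$ is not a quadric hypersurface, then, more generally, every $Z$-isotrivial cone structure with a characteristic connection is flat.
\end{theorem}

Characteristic connections are recalled in Section \ref{sec:prelim}. Quadrics must be excluded from the second statement, since the null geodesics of any conformal structure define such a connection.

\begin{theorem}\label{thm:counter}
Suppose that $Z\subset\PP V$ has only finitely many projective automorphisms, that its secant variety is not $\PP V$, and that
\begin{equation}\label{eq:ineq}
n(n-2)>3\dim H^0(Z,\Omega_Z^1(2)).
\end{equation}
Then some projective manifold carries a $Z$-isotrivial VMRT-structure that is not locally homogeneous. In particular, this holds for every connected projective manifold $Z$ of positive dimension with $H^0(Z,T_Z)=0$, embedded by a sufficiently high power of an ample line bundle.
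\end{theorem}

Theorem \ref{thm:main} has the following global consequence.

\begin{corollary}\label{cor:fano}
A Fano manifold of Picard number one with a $Z$-isotrivial VMRT-structure, where $Z$ is a smooth complete intersection, is a quadric.
\end{corollary}

\subsection{Background and motivation.}
On a Fano manifold of Picard number one, local symmetries of the VMRT-structure extend globally under mild assumptions \cite{HM2}. Local rigidity theorems therefore serve to recognize varieties with large automorphism groups. Mok \cite{Mok} proved flatness when $Z$ is the VMRT of an irreducible Hermitian symmetric space, which includes quadrics. Hwang proved it for hypersurfaces of degree at least four \cite{H1}, and for cubic hypersurfaces with $n\geq4$ \cite{H2}. For complete intersections of multidegree $d_1\leq\dots\leq d_c$, the theorem of Fu and Hwang \cite[Theorem 1.7]{FH} covers:
\begin{enumerate}
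\item curves, except those of multidegree $(3)$, $(4)$, $(2,2)$, $(2,3)$ or $(2,2,2)$;
\item varieties covered by lines, except those of multidegree $(2)$, $(3)$ or $(2,2)$;
\item varieties lying on a smooth hypersurface of degree $d_1\geq3$, with $d_2\geq d_1+2$.
\end{enumerate}
They considered it likely that the remaining cases hold as well, and noted that these would need new ideas. More recent work treats highly symmetric models \cite{HL,Liu}. C.~Li \cite{Li} studies Fano manifolds of Picard number one whose VMRT is a complete intersection, assuming that the structure is flat. Theorem \ref{thm:main} reduces that assumption to isotriviality. We include the short deduction of Corollary \ref{cor:fano} from flatness, but claim no novelty for that step.

Our starting point is the separation of variables that Frelik and Kry\'nski \cite{FK} use for cone structures coming from differential equations, and which in the VMRT setting goes back to \cite{H1}. In a frame adapted to an isotrivial structure, the structure functions depend only on the base point. The integrability condition is a linear system for them whose coefficients depend only on the model. In \cite{FK} the relevant system is shown to have only trivial solutions for a generic model, by testing it on a special one.

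To treat \emph{every} smooth complete intersection, we read a solution as a linear syzygy of the Gauss map of $Z$. Such syzygies come only from the Euler relation and from the quadrics containing $Z$. This settles all cases except intersections of quadrics. For three or more quadrics we use cup products and Serre duality, in the manner of infinitesimal Torelli theorems \cite{Gre}. For two quadrics we solve the system by hand.

For Theorem \ref{thm:counter} we use the same system in the opposite direction. We choose a solution that varies linearly with the base point, integrate it to a frame, and complete the resulting curves by a bundle construction resembling the Ward correspondence \cite{W}. A related construction with constant structure functions, which gives homogeneous structures with linearly degenerate VMRT, is due to Hwang \cite{H3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cone structures.}
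Let $\hat Z\subset V\setminus\{0\}$ be the cone over $Z$, and let $T_u\subset V$ be its tangent space at $u$. These spaces form a vector bundle $\hat T\subset V\otimes\OO_Z$, with an exact sequence
\begin{equation}\label{eq:euler}
0\to\OO_Z(-1)\to\hat T\to T_Z(-1)\to0.
\end{equation}

A \emph{$Z$-isotrivial cone structure} on a complex $n$-manifold $M$ is a submanifold $\CC\subset\PP TM$, submersive over $M$, whose fibres are projectively equivalent to $Z$. Locally it has an \emph{adapted coframe}, that is, a holomorphic $V$-valued $1$-form $\vartheta$ such that each $\vartheta_x$ is an isomorphism taking $\CC_x$ to $Z$. For $v\in V$ let $\xi_v$ be the vector field with $\vartheta(\xi_v)=v$. The \emph{structure function} $\sigma\colon M\to\Hom(\wedge^2V,V)$ is defined by
\[
[\xi_u,\xi_v]=\xi_{\sigma(u,v)},\qquad\text{or equivalently}\qquad \dd\vartheta(\xi_u,\xi_v)=-\sigma(u,v).
\]
For $\ell\in V^*$ put $\sigma_\ell(u,v)=\ell(u)v-\ell(v)u$. Replacing $\vartheta$ by $e^h\vartheta$ has the effect
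\begin{equation}\label{eq:conformal}
\sigma\mapsto e^{-h}(\sigma-\sigma_\ell),\qquad \ell(v)=\xi_v(h).
\end{equation}

\begin{proposition}[\cite{H1}]\label{prop:flat}
If at every point $\sigma=\sigma_\ell$ for some $\ell\in V^*$, then $\CC$ is flat.
\end{proposition}
\begin{proof}
We have $\dd\vartheta=-\lambda\wedge\vartheta$ for a $1$-form $\lambda$. Hence $\dd\lambda\wedge\vartheta=0$, and $\dd\lambda=0$ because $n\geq3$. Locally $\lambda=\dd h$, and the adapted coframe $e^h\vartheta$ is closed.
\end{proof}

An adapted coframe identifies $\CC$ with $M\times Z$. Let $\PPP\subset T\CC$ be the distribution spanned at $(x,[u])$ by $T_{[u]}Z$ and the vectors $\xi_v$ with $v\in T_u$. It does not depend on the coframe.

\begin{definition}
A \emph{conic connection} is a line subbundle $\FF\subset T\CC$ whose fibre at each point of $\CC$ projects isomorphically onto the corresponding line in $TM$. It is a \emph{characteristic connection} if $[\FF,\PPP]\subset\PPP$.
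\end{definition}

A $Z$-isotrivial VMRT-structure is a $Z$-isotrivial cone structure near a general point, and the lifts of the minimal rational curves define a characteristic connection on it. Since $Z$ is not linear, a characteristic connection is unique when it exists. For these facts see \cite{HM1} and \cite[Section 2]{FH}.

\subsection{The associated linear system.}
A conic connection is spanned at $(x,[u])$ by $\xi_u+\eta_x(u)$, where $\eta_x\in H^0(Z,T_Z(1))$. Let $u$ and $v$ be local sections of $\OO_Z(-1)$ and $\hat T$ that do not depend on $x$. Modulo vectors tangent to $Z$,
\[
[\xi_u+\eta(u),\xi_v]\equiv\xi_{\sigma(u,v)+\partial_{\eta(u)}v}.
\]
So if the connection is characteristic, then for each fixed $x$ the pair $(\sigma,\eta)=(\sigma_x,\eta_x)$ satisfies
\begin{equation}\label{eq:system}
\sigma(u,v)+\partial_{\eta(u)}v\in T_u\qquad\text{for all local sections $v$ of $\hat T$}.
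\end{equation}
This is a linear system on the finite-dimensional space $\Hom(\wedge^2V,V)\oplus H^0(Z,T_Z(1))$, and its coefficients depend only on $Z$. The pairs $(\sigma_\ell,0)$ always solve it.

From now until the end of Section \ref{sec:rigid}, $Z$ is a complete intersection. Its ideal $I$ in the polynomial ring $S=\operatorname{Sym}V^*$ is generated by forms $f_1,\dots,f_c$ of degrees $d_i\geq2$, and $n=p+c+1$. The maps $S_m\to H^0(Z,\OO_Z(m))$ are surjective, and the differentials $\dd f_i$ give an exact sequence
\begin{equation}\label{eq:jacobi}
0\to\hat T\to V\otimes\OO_Z\to\bigoplus_i\OO_Z(d_i-1)\to0.
\end{equation}
We first merge the two unknowns in \eqref{eq:system} into one.

\begin{proposition}\label{prop:merge}
If $(\sigma,\eta)$ solves \eqref{eq:system}, then there is a linear map $A\colon V\to\End V$ such that
\begin{equation}\label{eq:A}
A(u)T_u\subset T_u\qquad\text{for all }u\in\hat Z,
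\end{equation}
and such that the vector field $u\mapsto\frac12A(u)u$ on $\hat Z$ projects to $\eta$.
\end{proposition}
\begin{proof}
By \eqref{eq:system}, the formula $\nabla v=\partial_\eta v+\sigma(\cdot,v)$ defines a map $\nabla\colon\hat T\to\hat T(1)$ with $\nabla(gv)=\eta(g)v+g\nabla v$. It induces an operator with the same Leibniz rule on $\det\hat T$. By \eqref{eq:jacobi}, this bundle is $\OO_Z(-\delta)$ with $\delta=\sum(d_i-1)>0$. Dividing the local connection forms by $\delta$, we obtain such an operator $\nabla'$ on $\OO_Z(-1)$.

The map $u\mapsto\partial_\eta u-\nabla'u$ from $\OO_Z(-1)$ to $\hat T(1)$ is $\OO_Z$-linear. It is therefore a section $\hat\eta$ of $\hat T(2)$, and it lifts $\eta$. Since $S_2\to H^0(\OO_Z(2))$ is onto, $\hat\eta(u)=\frac12\Gamma(u,u)$ for a symmetric bilinear map $\Gamma\colon V\times V\to V$.

Regard a local section $v$ of $\hat T$ as a vector field on $\hat Z$ whose components are homogeneous of degree zero. The bracket $[\hat\eta,v]=\partial_{\hat\eta}v-\Gamma(u,v)$ is tangent to $\hat Z$. So \eqref{eq:system} says that $A(u)v=\sigma(u,v)+\Gamma(u,v)$ satisfies \eqref{eq:A}. Finally, $A(u)u=2\hat\eta(u)$.
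\end{proof}

We shall use two results from \cite[Theorem 3.2, (II) and (IV)]{FH}.

\begin{proposition}[Fu--Hwang]\label{prop:FH}
Let $Z$ be a smooth complete intersection.
\begin{enumerate}
\item If $Z$ is cut out by $c\geq3$ quadrics and $(p,c)\neq(1,3)$, then $H^0(Z,T_Z(1))=0$.
\item Suppose that $Z$ is not a plane conic. If $\sigma\in\Hom(\wedge^2V,V)$ satisfies $\sigma(u,T_u)\subset\C u$ for all $u\in\hat Z$, then $\sigma=0$.
\end{enumerate}
\end{proposition}

\section{Rigidity of structures modeled on complete intersections}\label{sec:rigid}

Theorem \ref{thm:main} rests on the following statement, whose proof is divided into three cases according to the multidegree.

\begin{theorem}\label{thm:algebra}
Let $Z$ be a smooth complete intersection other than a quadric hypersurface, and let $A\colon V\to\End V$ be a linear map satisfying \eqref{eq:A}. Then, for every $u\in\hat Z$, the operator $A(u)$ preserves $\C u$ and acts on $T_u/\C u$ as a scalar.
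\end{theorem}

\subsection{Models with an equation of degree at least three.}
We need a known property of isolated complete intersection singularities \cite{Gr}, and we recall its proof.

\begin{proposition}\label{prop:torsion}
A polynomial $p$-form on $V$ that pulls back to zero on $\hat Z$ can be written as $\sum_i(f_i\gamma_i+\dd f_i\wedge\epsilon_i)$ with polynomial forms $\gamma_i$ and $\epsilon_i$.
\end{proposition}
\begin{proof}
The ring $R=S/I$ is Cohen--Macaulay of dimension $p+1$. The presentation $R^c\to R^n\to\Omega^1_R\to0$ gives a complex of free modules
\[
0\to\operatorname{Sym}^pR^c\to\operatorname{Sym}^{p-1}R^c\otimes R^n\to\dots\to\wedge^pR^n
\]
of length $p$, with cokernel $\Omega_R^p$. It is acyclic away from the vertex, hence acyclic by the Peskine--Szpiro acyclicity lemma. Thus $\Omega_R^p$ has positive depth, and so it has no non-zero element supported at the vertex.
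\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra} when some $d_i\geq3$]
The trace $t(u)=\tr(A(u)|_{T_u})$ is a section of $\OO_Z(1)$, so it extends to a linear form on $V$. For $\beta\in\wedge^{p+1}V^*$ define a $(p+1)$-form on $V$ with linear coefficients by
\[
(\beta_A)_u(v_0,\dots,v_p)=\sum_{j=0}^p\beta(v_0,\dots,A(u)v_j,\dots,v_p)-t(u)\beta(v_0,\dots,v_p).
\]
By \eqref{eq:A} it pulls back to zero on $\hat Z$. So does $\omega=\iota_E\beta_A$, where $E$ is the Euler vector field. The $p$-form $\omega$ has quadratic coefficients. Hence in Proposition \ref{prop:torsion} we may take $\gamma_i=0$ for $d_i\geq3$, $\epsilon_i=0$ for $d_i\geq4$, and $\epsilon_i$ constant for $d_i=3$.

Let $Y\subset V\setminus\{0\}$ be the set where the quadrics among the $f_i$ vanish and have independent differentials. If there are no such quadrics, then $Y=V\setminus\{0\}$. It is a submanifold containing $\hat Z$, tangent to $E$, and of dimension at least $p+2$. We have
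\[
\omega|_Y=\sum_{d_i=3}\dd f_i\wedge\epsilon_i|_Y,
\]
so $\omega|_Y$ is closed. Also $\iota_E\omega=0$. Cartan's formula gives $(p+2)\,\omega|_Y=L_E\omega|_Y=0$.

Fix $u\in\hat Z$, and let $L$ be any $(p+1)$-dimensional subspace with $u\in L\subset T_uY$. Since $\iota_u\beta_A$ vanishes on $L$, so does $\beta_A$, and this holds for every $\beta$. In other words, a generator of $\wedge^{p+1}L$ is an eigenvector of $A(u)$ acting on $\wedge^{p+1}V$ as a derivation. Hence $A(u)L\subset L$.

Because $2\leq p+1<\dim T_uY$, the intersection of all these subspaces $L$ is $\C u$, and the intersection of those containing a given $v\in T_uY$ is $\C u+\C v$. Thus $A(u)$ preserves $\C u$ and every line in $T_uY/\C u$. It is therefore a scalar on this quotient, which contains $T_u/\C u$.
\end{proof}

\subsection{Intersections of three or more quadrics.}
When all the equations are quadratic, $Y$ coincides with $\hat Z$ and the preceding argument gives nothing. We use a vanishing theorem instead.

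\begin{proposition}\label{prop:higgs}
Let $Z$ be a smooth complete intersection of $c\geq3$ quadrics, of dimension $p\geq2$. Then every traceless section $a$ of $\End(T_Z)(1)$ is zero.
\end{proposition}
\begin{proof}
Write $T=T_Z$. The normal bundle is $N=\OO_Z(2)^{\oplus c}$, and $K_Z=\OO_Z(c-p-1)$. The class of the normal sequence has components $\kappa_1,\dots,\kappa_c\in H^1(Z,T(-2))$. For $v\in V$ the section $(\partial_vf_1,\dots,\partial_vf_c)$ of $N(-1)$ lifts to $T_{\PP V}(-1)|_Z$, so
\begin{equation}\label{eq:relation}
\sum_i(\partial_vf_i)\,\kappa_i=0.
\end{equation}
Let $\mathfrak a\subset S$ be the ideal generated by $I$ and the minors of size $c-1$ of the Jacobian matrix of $f_1,\dots,f_c$.

\emph{Step 1: $\mathfrak a$ contains $S_{2c-3}$.} The ideal does not depend on the basis of $I_2$. By Bertini's theorem we may choose the basis so that $Z'=\{f_2=\dots=f_c=0\}$ and $Z''=\{f_3=\dots=f_c=0\}$ are smooth. The ring $P=S/(f_3,\dots,f_c)$ is Gorenstein of dimension $n-c+2$, and its top local cohomology vanishes in degrees greater than $2(c-2)-n$.

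Let $\mathfrak b\subset P$ be the ideal of maximal minors of the Jacobian matrix of $f_2,\dots,f_c$. This is a $(c-1)\times n$ matrix of linear forms. If its rank dropped at a point of $Z''$, then $\dd f_2$ would be a combination of $\dd f_3,\dots,\dd f_c$ there. Euler's identity would give $f_2=0$, and the point would be singular on $Z'$. So $P/\mathfrak b$ has finite length, and $\mathfrak b$ has the generic grade $n-c+2$.

The Eagon--Northcott complex is therefore a free resolution of $P/\mathfrak b$ of length $\dim P$ \cite[Theorem A2.10]{E}. Its first map has degree $c-1$ and the other $n-c+1$ maps are linear, so its last term is a sum of copies of $P(-n)$. Consequently $P/\mathfrak b$ embeds in the top local cohomology of that term. It thus vanishes in degrees greater than $2c-4$, as required.

\emph{Step 2: a symmetry.} Let $H=\bigoplus_mH^1(Z,T(m))$. We claim that in $H\otimes_SH$
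\begin{equation}\label{eq:symmetry}
g\,\kappa_i\otimes\kappa_j=g\,\kappa_j\otimes\kappa_i\qquad\text{for all }g\in\mathfrak a.
\end{equation}
This is clear for $g\in I$. Choose $c-1$ of the relations \eqref{eq:relation}, and let $h_1,\dots,h_c$ be the signed maximal minors of their coefficient matrix. Cramer's rule gives $h_i\kappa_j=h_j\kappa_i$. Hence
\[
h_k\kappa_i\otimes\kappa_j=\kappa_k\otimes h_i\kappa_j=\kappa_k\otimes h_j\kappa_i=h_k\kappa_j\otimes\kappa_i,
\]
which proves the claim.

\emph{Step 3: cup products.} Consider the classes
\[
\Lambda_{i_1\dots i_p}=(a\kappa_{i_1})\wedge\kappa_{i_2}\wedge\dots\wedge\kappa_{i_p}\in H^p(Z,K_Z^{-1}(1-2p)).
\]
The product $\wedge$ is $S$-multilinear, and it is commutative on $H$. So $\Lambda$ is symmetric in its last $p-1$ indices. For $g\in S_{2c-3}$, Steps 1 and 2 show that $g\Lambda$ is also symmetric in its first two indices, hence in all of them. Therefore
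\[
p\,g\Lambda_{i_1\dots i_p}=g\sum_{j=1}^p\kappa_{i_1}\wedge\dots\wedge a\kappa_{i_j}\wedge\dots\wedge\kappa_{i_p}=g\tr(a)\,\kappa_{i_1}\wedge\dots\wedge\kappa_{i_p}=0.
\]
The Serre dual of $H^p(Z,K_Z^{-1}(1-2p))$ is $H^0(Z,\OO_Z(2c-3))$, a quotient of $S_{2c-3}$. Thus $\Lambda=0$.

\emph{Step 4: $a\kappa_i=0$ for all $i$.} We have $T(-1)=\Omega_Z^{p-1}(p-c)$. The conormal sequence gives a resolution
\[
0\to L_{p-1}\to\dots\to L_0\to\Omega_Z^{p-1}\to0,\qquad L_j=\operatorname{Sym}^jN^*\otimes\Omega^{p-1-j}_{\PP V}|_Z.
\]
It is the $(p-1)$-st exterior power of the complex $N^*\to\Omega^1_{\PP V}|_Z$, so its Yoneda class is a non-zero multiple of the $(p-1)$-st power of $(\kappa_i)$. Hence the iterated coboundary
\[
H^1(Z,\Omega_Z^{p-1}(p-c))\to H^p(Z,\operatorname{Sym}^{p-1}N^*(p-c))
\]
sends $a\kappa_i$ to a multiple of $(\Lambda_{i\,i_2\dots i_p})_{i_2,\dots,i_p}=0$. This map is injective provided that $H^{j+1}(Z,L_j(p-c))=0$ for $0\leq j\leq p-2$.

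By the Koszul resolution of $\OO_Z$, it suffices that
\[
H^{j+1+s}\big(\PP V,\Omega^{p-1-j}_{\PP V}(p-c-2j-2s)\big)=0\qquad\text{for }0\leq s\leq c.
\]
Here $0<j+1+s<n-1$. By Bott's formula the group can be non-zero only if $j+1+s=p-1-j$ and $p-c=2j+2s$. These equations give $s=2-c$, which is negative. So $a\kappa_i=0$.

\emph{Step 5: conclusion.} Tensor the conormal sequence with $T(1)$. The coboundary of $a\in H^0(\Omega^1_Z\otimes T(1))$ has components $a\kappa_i=0$. So $a$ lifts to
\[
H^0(Z,\Omega^1_{\PP V}\otimes T(1))\subset V^*\otimes H^0(Z,T).
\]
This space is zero by Proposition \ref{prop:FH}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra} when all $d_i=2$ and $c\geq3$]
The map $u\mapsto A(u)u$ is a section of $\hat T(2)$. We claim that its image in $H^0(Z,T_Z(1))$ is zero. For $(p,c)\neq(1,3)$ this follows from Proposition \ref{prop:FH}(1). For $(p,c)=(1,3)$ the bundle $T_Z(1)$ is trivial, so a non-zero image would split \eqref{eq:euler}. That is impossible, because the class of \eqref{eq:euler} is the Atiyah class of $\OO_Z(1)$, a line bundle of non-zero degree.

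So $A(u)$ preserves $\C u$, and $A$ induces a section of $\End(T_Z)(1)$. This section is scalar, trivially if $p=1$ and by Proposition \ref{prop:higgs} if $p\geq2$.
\end{proof}

\subsection{Intersections of two quadrics.}

\begin{proof}[Proof of Theorem \ref{thm:algebra} when $c=2$ and $d_1=d_2=2$]
Here $n\geq4$. Since $Z$ is smooth, there is a basis $(e_i)$ of $V$ in which the pencil of quadrics is
\[
Q_y(u,v)=\sum_i\mu_i(y)u_iv_i,\qquad y\in\C^2,
\]
with pairwise independent linear forms $\mu_i$ on $\C^2$ \cite{R}. By \eqref{eq:A}, the map $v\mapsto(Q_y(u,A(u)v))_y$ vanishes on $\hat T$, so it factors through the last map of \eqref{eq:jacobi}. Every quadric vanishing on $Z$ belongs to the pencil. Hence there are linear maps $B,B'\colon V\to\End\C^2$ with
\[
Q_y(u,A(u)v)=Q_{B(u)y}(u,v)+Q_{B'(v)y}(u,u)\qquad\text{for all }u,v\in V.
\]
Write $A(e_i)e_j=\sum_kA_{ij}^ke_k$, $B_i=B(e_i)$ and $B_i'=B'(e_i)$. For distinct $i,j,k$, compare the coefficients of $u_iu_kv_j$, $u_j^2v_i$, $u_i^2v_i$ and $u_iu_jv_j$:
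\[
\begin{aligned}
A_{ij}^k\mu_k+A_{kj}^i\mu_i&=0,&\qquad A_{ji}^j\mu_j&=\mu_j\circ B_i',\\
A_{ii}^i\mu_i&=\mu_i\circ(B_i+B_i'),&\qquad A_{ij}^j\mu_j+A_{jj}^i\mu_i&=\mu_j\circ B_i.
\end{aligned}
\]
The first equation gives $A_{ij}^k=0$. By the second, the transpose of $B_i'$ has $n-1\geq3$ pairwise independent eigenvectors. So $B_i'$ is a scalar $\ell_i'$, and $A_{ji}^j=\ell_i'$. By the third, $B_i$ preserves the line $\ker\mu_i$, so $B_iy=\ell_iy+\mu_i(y)z_i$ for some $\ell_i\in\C$ and $z_i\in\C^2$. The last two equations now give
\[
A_{ij}^j=\ell_i,\qquad A_{jj}^i=\mu_j(z_i),\qquad A_{ii}^i=\ell_i+\ell_i'+\mu_i(z_i).
\]
Altogether,
\[
A(u)v=\ell(u)v+\ell'(v)u+\sum_iQ_{z_i}(u,v)\,e_i,
\]
where $\ell(u)=\sum\ell_iu_i$ and $\ell'(v)=\sum\ell_i'v_i$. The last sum vanishes for $v\in T_u$, and the theorem follows.
\end{proof}

\subsection{Flatness and Fano manifolds.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
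If $Z$ is a quadric hypersurface, every $Z$-isotrivial VMRT-structure is flat by Mok's theorem \cite{Mok}; see \cite[Example 1.5]{FH}. Otherwise it suffices to prove the second statement.

Choose an adapted coframe and a point $x$. The pair $(\sigma_x,\eta_x)$ solves \eqref{eq:system}. By Proposition \ref{prop:merge} and Theorem \ref{thm:algebra}, we have $\eta_x=0$. So $A(u)=\sigma_x(u,\cdot)$ satisfies \eqref{eq:A}. By Theorem \ref{thm:algebra} again, it acts on $T_u/\C u$ as a scalar. This scalar is a section of $\OO_Z(1)$, hence a linear form $\ell(u)$. Then $(\sigma_x-\sigma_\ell)(u,T_u)\subset\C u$, and Proposition \ref{prop:FH}(2) gives $\sigma_x=\sigma_\ell$. The structure is flat by Proposition \ref{prop:flat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
By Theorem \ref{thm:main} the structure is flat. A Fano manifold $X$ of Picard number one with a flat VMRT-structure, whose general VMRT is smooth and irreducible, is an equivariant compactification of the vector group $V$ \cite[Theorem 1.2]{FH}. On $V$ the structure is translation invariant, so we may take it to be $V\times Z$. By uniqueness of the characteristic connection, the general minimal rational curve is the closure of a line $x+\C u$ with $u\in\hat Z$.

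The components of the divisor $D=X\setminus V$ freely generate $\operatorname{Pic}X$, so $D$ is irreducible and ample. A general minimal rational curve is free. It therefore meets $D$ transversally and avoids any given subset of codimension two. Hence the order of the pole of a polynomial $g$ along $D$ is the degree in $t$ of $g(x+tu)$, for general $x\in V$ and $u\in\hat Z$.

If $g$ is homogeneous of degree $j$, this degree is $j-k$, where $k$ is the multiplicity of $g$ along $Z$. As $Z$ is a complete intersection, $k$ is the largest integer with $g\in I^k$. Different homogeneous components of $g$ cannot cancel each other. So the ring $\mathcal R=\bigoplus_mH^0(X,mD)$ is generated by the section $x_0$ defining $D$ and the coordinates $x_1,\dots,x_n$, in degree one, together with the functions $y_i=f_i$, in degree $d_i-1$. They satisfy
\[
x_0y_i=f_i(x_1,\dots,x_n),\qquad i=1,\dots,c.
\]
The part of this scheme with $x_0=0$ has dimension $n$. So the scheme is a reduced irreducible complete intersection of dimension $n+1$, and it equals $\Spec\mathcal R$.

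Away from its vertex, $\Spec\mathcal R$ is a principal $\C^*$-bundle over $X$. Thus it is smooth there and the action is free. At the point where $y_1=1$ and all other coordinates vanish, the equations have Jacobian rank one, and the stabilizer has order $d_1-1$. Hence $c=1$, $d_1=2$, and $X$ is the quadric $x_0y_1=f_1$.
\end{proof}

\begin{example}
Let $X$ be a smooth complete intersection of degrees $m_1,\dots,m_r\geq2$ and Fano index at least three. The VMRT of lines at a general point is a smooth complete intersection of positive dimension, of multidegree $(2,\dots,m_1,\dots,2,\dots,m_r)$. By Corollary \ref{cor:fano} it is not isotrivial unless $X$ is a quadric. No genericity assumption on $X$ is needed.
\end{example}

\section{Non-rigid models without symmetries}

We now drop the assumption that $Z$ is a complete intersection. If a form $F\in\wedge^2V^*$ vanishes on all tangent lines of $Z$, then $(F\otimes e,0)$ solves \eqref{eq:system} for every $e\in V$. We construct a VMRT-structure whose structure function has this shape, with $F$ varying from point to point.

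\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: the local structure.} Choose $[e]\in\PP V$ outside the secant variety of $Z$, and write $V=W\oplus\C e$. Projection from $[e]$ maps $Z$ isomorphically onto a variety $Z_0\subset\PP W$ that lies in no hyperplane. Let $\hat Z_0\subset W\setminus\{0\}$ be its cone. Then
\[
\hat Z=\{w+s(w)e\ |\ w\in\hat Z_0\}
\]
for a regular function $s$ on $\hat Z_0$, homogeneous of degree one.

Put $m=\dim W=n-1$. The closed $2$-forms $F$ on $W$ with linear coefficients form a space of dimension $m\binom m2-\binom m3=m(m^2-1)/3$. The requirement
\begin{equation}\label{eq:isotropic}
F_x(w,v)=0\qquad\text{for all }x\in W,\ w\in\hat Z_0,\ v\in T_w\hat Z_0
\end{equation}
says that the image of $F$ in $W^*\otimes H^0(Z,\Omega^1_Z(2))$ is zero. Since $m^2-1=n(n-2)$, the inequality \eqref{eq:ineq} provides a non-zero closed $F$ satisfying \eqref{eq:isotropic}.

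Write $F=\dd\alpha$, where $\alpha$ has quadratic coefficients. On $M=W\times\C$, with coordinates $(x,y)$, consider the coframe
\[
\vartheta=\dd x+(\dd y-\alpha)\,e.
\]
Its structure function is $\sigma=F_x\otimes e$. Let $\CC$ be the $Z$-isotrivial cone structure to which it is adapted. The integral curves of the fields $\xi_u$, for $u=w_0+s(w_0)e\in\hat Z$, are
\begin{equation}\label{eq:curves}
x(t)=x_0+tw_0,\qquad y(t)=y_0+t\,s(w_0)+\int_{x_0}^{x(t)}\alpha.
\end{equation}
Here and below, integrals are taken along straight segments. We shall complete these curves at $t=\infty$.

\emph{Step 2: completing the lines in $W$.} Blow up $\PP(W\oplus\C)$ along $Z_0\subset\PP W$, and remove the proper transform of the hyperplane $\PP W$. The result is a smooth quasi-projective variety $Y=W\sqcup D$, where $D$ is a smooth divisor fibred over $Z_0$. Each line $x(t)$ in \eqref{eq:curves} closes up to a smooth complete rational curve in $Y$, meeting $D$ transversally at one point. Its anticanonical degree is $(m+1)-(m-p-1)=p+2$.

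We use the following charts along $D$. Choose $\ell_0\in W^*$ and a subspace $W_0\subset\ker\ell_0$ of codimension $p+1$ in $W$. Put
\[
U=\{w\in\hat Z_0\ |\ \ell_0(w)=1,\ T_w\hat Z_0\oplus W_0=W\}.
\]
Sets of this kind form a Zariski open cover of $Z_0$. The formula $x=\nu+w/\tau$ defines a morphism to $Y$ from a Zariski neighbourhood of $\{\tau=0\}$ in $\C\times U\times W_0$. It is the usual chart of the blow-up, composed with the \'etale map $(w,\nu')\mapsto w+\nu'$. So it is \'etale along $\{\tau=0\}$, and maps this divisor isomorphically onto the part $D_U$ of $D$ over $U$. It therefore identifies their infinitesimal neighbourhoods.

The function
\[
\phi_U(\tau,w,\nu)=\frac{s(w)}\tau+\int_\nu^{\nu+w/\tau}\alpha
\]
has a pole of order at most three along $\tau=0$. Its polar part is thus an algebraic section of $\OO_Y(3D)/\OO_Y$ over $D_U$.

\emph{Step 3: along each curve \eqref{eq:curves} with direction in $U$, the difference $y-\phi_U$ stays bounded as $t\to\infty$.} After an affine change of $t$, we may assume that $\ell_0(w_0)=1$ and $\ell_0(x_0)=0$. Then $\tau=1/t$, and in the chart the line is given by holomorphic functions $w(\tau)$, $\nu(\tau)$ with
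\[
w(\tau)+\tau\nu(\tau)=w_0+\tau x_0.
\]
Write $w(\tau)=w_0+\tau w_1+\tau^2w_2+O(\tau^3)$, so that
\[
\nu(\tau)-x_0=-w_1-\tau w_2+O(\tau^2).
\]
By \eqref{eq:isotropic}, $F_b(w(\tau),w'(\tau))=0$ for every $b\in W$. The terms of order zero and one in $\tau$ give $F_b(w_0,w_1)=F_b(w_0,w_2)=0$.

Apply Stokes' theorem to the triangle with vertices $x_0$, $x(t)$ and $\nu(\tau)$. Its barycentre $b$ is $O(t)$, and $F$ is linear in the base point. We obtain
\[
\int_{x_0}^{x(t)}\alpha-\int_{\nu(\tau)}^{x(t)}\alpha-\int_{x_0}^{\nu(\tau)}\alpha
=\tfrac12F_b\big(tw_0,\nu(\tau)-x_0\big)=\tfrac t2F_b\big(w_0,O(\tau^2)\big)=O(1).
\]
The third integral on the left is bounded, and so is $t\,s(w_0)-t\,s(w(\tau))$. This proves the claim. The estimates are locally uniform in $(x_0,y_0,w_0)$.

\emph{Step 4: the projective manifold.} Through every point of $D$ passes one of our lines, transversally to $D$. By Step 3, the difference of two functions $\phi_U$ is bounded along these lines, so it has no pole along $D$. The polar parts therefore glue to a global section of $\OO_Y(3D)/\OO_Y$.

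Represent this section by functions $\phi_i\in H^0(Y_i,\OO_Y(3D))$ on an affine open cover $(Y_i)$ of $Y$. The differences $\phi_i-\phi_j$ are regular. So the fibre coordinates $y_i=y-\phi_i$ glue the products $Y_i\times\C$ into a bundle of affine lines $X^\circ\to Y$, whose part over $W$ is $M$. The variety $X^\circ$ is smooth and quasi-projective, and its canonical bundle is the pull-back of $K_Y$. By Hironaka's theorem it is an open subset of a projective manifold $X$.

By Step 3, every curve \eqref{eq:curves} closes up to a smooth complete rational curve in $X^\circ$, of anticanonical degree $p+2$. These curves form an irreducible algebraic family of dimension $n+p-1$. Those through a given point of $M$ are parameterized by $Z$. A general one is free, because they cover $M$. It therefore lies in a unique component $\KK$ of the space of rational curves on $X$, and
\[
\dim\KK=(p+2)+n-3=n+p-1
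\]
by \cite[Chapter II]{Ko}. Hence our curves fill a dense open subset of $\KK$.

The universal family over $\KK$ is irreducible. So, for a general point of $M$, our curves are dense among the members of $\KK$ through that point. They already form a complete family, so there are no other such members. Thus $\KK$ is a family of minimal rational curves, and its VMRT-structure coincides with $\CC$ at general points of $M$.

\emph{Step 5: the structure is not locally homogeneous.} The identity component of the group of linear automorphisms of $\hat Z$ consists of scalars. So the flow of a vector field preserving $\CC$ multiplies $\vartheta$ by a function. If the flow takes $(x,y)$ to $(x',y')$, then \eqref{eq:conformal} gives
\[
F_{x'}\otimes e=e^{-h}(F_x\otimes e-\sigma_\ell).
\]
A non-zero $\sigma_\ell$ has an image of dimension $n-1\geq2$. Hence $\ell=0$, and $F_{x'}$ is proportional to $F_x$.

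If $\CC$ were locally homogeneous, the point $[F_x]\in\PP(\wedge^2W^*)$ would be constant on an open set. Then $F_x=\lambda(x)F^0$ with $\lambda\in W^*$ and $F^0\in\wedge^2W^*$, both non-zero. Since $F$ is closed, $\lambda\wedge F^0=0$, so $F^0=\lambda\wedge\lambda'$ with $\lambda'$ independent of $\lambda$. By \eqref{eq:isotropic} the ratio $\lambda'/\lambda$ is constant on $Z_0$. Then $Z_0$ lies in a hyperplane, a contradiction.

It remains to check the last assertion of the theorem. For the embedding by the $k$-th power of an ample line bundle, $n$ grows like a positive multiple of $k^p$, while $\dim H^0(Z,\Omega^1_Z(2))=O(k^p)$. The secant variety has dimension at most $2p+1$. The group of projective automorphisms is finite because $H^0(Z,T_Z)=0$. So all the hypotheses hold for large $k$.
\end{proof}

\begin{example}
Let $Z$ be a canonically embedded non-hyperelliptic curve of genus $g$. For $g=3$, for $g=4$, and for non-trigonal curves with $g=5$, it is a complete intersection of one of the multidegrees excluded in \cite{FH}. By Theorem \ref{thm:main}, every $Z$-isotrivial VMRT-structure is then flat. For arbitrary $g$ we have $n=g$ and $\dim H^0(Z,\Omega^1_Z(2))=5g-5$, so \eqref{eq:ineq} holds as soon as $g\geq17$. Every canonical curve of genus at least $17$ is therefore the model of a VMRT-structure that is not locally homogeneous.
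\end{example}

\begin{remark}
The question in \cite{FH} concerns arbitrary uniruled projective manifolds, and Theorem \ref{thm:counter} answers it in that setting. The construction does not control the Picard number of $X$. We do not know whether a counterexample in which $Z$ has finitely many automorphisms can have Picard number one.
\end{remark}

\end{document}
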